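\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf Van Hamme's principle for the Gauss hypergeometric series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Van Hamme observed that evaluations of hypergeometric series by gamma values tend to have $p$-adic counterparts, in which the series is truncated and $\Gamma$ is replaced by Morita's $\Gamma_p$. We prove that, for Gauss series with rational parameters and algebraic argument, the complex identity implies such a congruence modulo $p^2$. The hypotheses are an ordering condition on the parameters and a finite combinatorial condition on the gamma product. The identity need not contain a free parameter. For example, all sufficiently large primes $p\equiv1\pmod4$ satisfy
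\[
\sum_{k=1}^{\frac34(p-1)}\frac{(\frac14)_k(\frac12)_k}{(\frac34)_k\,k!}\left(\frac{80}{81}\right)^k\equiv0\pmod{p^2}.
\]

\section{Introduction}

In 1997, Van Hamme \cite{VH} listed thirteen congruences modelled on hypergeometric summations. A typical pair is
\[
\sum_{k=0}^{\infty}(-1)^k(4k+1)\frac{(\frac12)_k^3}{k!^3}=\frac{2}{\Gamma(\frac12)^2},
\qquad
\sum_{k=0}^{(p-1)/2}(-1)^k(4k+1)\frac{(\frac12)_k^3}{k!^3}\equiv\frac{-p}{\Gamma_p(\frac12)^2}\pmod{p^3},
\]
where $(x)_k=x(x+1)\cdots(x+k-1)$ and $\Gamma_p$ is Morita's $p$-adic gamma function. He gave no general explanation of the analogy. His congruences were proved one at a time, the last by Osburn and Zudilin \cite{OZ}.

Long and Ramakrishna \cite{LR}, Mao and Pan \cite{MP}, and Pan, Tauraso and Wang \cite{PTW} obtained many further analogues by perturbing the parameters of an identity $p$-adically. This requires a free parameter. It does not apply to isolated evaluations such as
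\begin{equation}\label{sporadic}
{}_2F_1\left(\frac1{12},\frac5{12};\frac12;\frac{1323}{1331}\right)=\frac34\sqrt[4]{11},
\qquad
{}_2F_1\left(\frac14,\frac12;\frac34;\frac{80}{81}\right)=\frac95,
\end{equation}
due to Beukers and Wolfart \cite{BW} and to Joyce and Zucker \cite{JZ}, respectively. In another direction, Coster and Van Hamme \cite{CVH} and Chisholm, Deines, Long, Nebe and Swisher \cite{CDLNS} derived supercongruences from elliptic curves with complex multiplication, for series whose lower parameters equal $1$. These works leave the following general question.

\begin{prob}\label{problem}
Suppose that a hypergeometric series with rational parameters and algebraic argument equals an algebraic multiple of a product of gamma values. Does this one numerical identity force a supercongruence with $\Gamma_p$ in place of $\Gamma$, and what is its exact form?
\end{prob}

We treat this problem for $F(a,b;c;z)={}_2F_1(a,b;c;z)$. We use the principal branch on $\C\setminus[1,\infty)$ and put $\theta=z\,d/dz$, so that for a polynomial $Q$ and $|z|<1$,
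\[
Q(\theta)F(a,b;c;z)=\sum_{k=0}^\infty Q(k)\frac{(a)_k(b)_k}{(c)_k\,k!}z^k .
\]

For $r\in\Q$, let $\fr r$ be the number in $(0,1]$ congruent to $r$ modulo $\Z$. A {\it gamma product} is a formal product $\Pi=\prod_i\Gamma(r_i)^{n_i}$ with $r_i\in\Q\setminus\Z_{\le0}$ and $n_i\in\Z$. The same letter denotes its value. Let $N$ be a common denominator of $a,b,c$ and the $r_i$, and set
\[
h_\Pi(v)=\sum_i n_i\bigl(1-\fr{vr_i}\bigr)\qquad\bigl(v\in(\Z/N\Z)^\times\bigr).
\]
Write $B(r,s)=\Gamma(r)\Gamma(s)/\Gamma(r+s)$. We call $\Pi$ {\it admissible} if the gamma product $\Omega=B(b,c-b)\,\Pi$ satisfies
\begin{equation}\label{adm}
\{h_\Omega(v),h_\Omega(-v)\}=\{0,1\}\qquad\text{for all }v\in(\Z/N\Z)^\times.
\end{equation}
This can be read off from the shape of the product, and it implies $\sum_i n_ir_i\in\Z$.

For a prime $p\nmid N$, choose an integer $u$ with $up\equiv1\pmod N$. For $r\in\frac1N\Z\setminus\Z_{\le0}$ put
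\[
r'=\fr{ur},\qquad r^*=pr'-r .
\]
When $p$ is large, $r^*$ is the least nonnegative residue of $-r$ modulo $p$. If $\sum_i n_ir_i\in\Z$, define
\[
\Pi'=\prod_i\Gamma(r_i')^{n_i},\qquad
\Pi_p=(-1)^{\sum_i n_ir_i}\;p^{\sum_i n_i(r_i'-1)}\prod_i\Gamma_p(r_i)^{n_i}.
\]
We regard $\Qb$ as a subfield of $\C$ and fix an arbitrary embedding of it into $\overline{\Q}_p$. For large $p$, the algebraic numbers that occur are integers of the maximal unramified extension of $\Q_p$. Congruences are taken there, and $\sigma$ is its Frobenius automorphism. Our main result is the following.

\begin{thm}\label{Thmain}
Let $a,b,c\in\Q$ with $c\notin\Z_{\le0}$ and $\fr a,\fr b<\fr c$. Let $z\notin[1,\infty)$ be a nonzero algebraic number, and let $Q$ be a polynomial with algebraic coefficients. Suppose that
\begin{equation}\label{eval}
Q(\theta)F(a,b;c;z)=\Pi
\end{equation}
for an admissible gamma product $\Pi$. Then for every sufficiently large prime $p$ with $a',b'<c'$, there are unique algebraic numbers $\lambda,\mu$, depending only on $p\bmod N$, such that
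\begin{equation}\label{companion}
(\lambda\theta+\mu)F(a',b';c';z)=\Pi',
\end{equation}
and we have
\begin{equation}\label{cong}
\sum_{k=0}^{c^*}Q(k)\frac{(a)_k(b)_k}{(c)_k\,k!}z^k\equiv\mu^\sigma\,\Pi_p\pmod{p^2}.
\end{equation}
\end{thm}

An algebraic factor on the right of \eqref{eval} can be absorbed into $Q$. The condition $a',b'<c'$ says that $(a)_k$ and $(b)_k$ both become divisible by $p$ before $(c)_k$ does. It holds for all $p\equiv1\pmod N$, and for all $p\nmid N$ when $c$ is an integer. Admissibility is expected to follow from \eqref{eval} (see Remark \ref{remark}), but we do not prove this. We give no explicit bound for $p$, and we do not treat Problem \ref{problem} for series of higher order.

If $0<a,b<c\le1$, all $r_i\in(0,1]$ and $p\equiv1\pmod N$, then the operation $r\mapsto r'$ fixes all the parameters. Moreover, $B(b,c-b)$ itself satisfies \eqref{adm} when $c<1$, so the empty product is then admissible. Taking $Q=1/\alpha$ gives the next statement.

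\begin{cor}\label{cor}
Let $0<a,b<c\le1$ be rational, and let $z\notin[1,\infty)$ and $\alpha$ be nonzero algebraic numbers. If $F(a,b;c;z)=\alpha\Pi$ with $\Pi$ admissible and all $r_i\in(0,1]$, then
\[
\sum_{k=0}^{c(p-1)}\frac{(a)_k(b)_k}{(c)_k\,k!}z^k\equiv\frac{\alpha}{\alpha^\sigma}\,\Pi_p\pmod{p^2}
\]
for all sufficiently large primes $p\equiv1\pmod N$. When $c<1$ this applies, with $\Pi=\Pi_p=1$, to every algebraic value $F(a,b;c;z)=\alpha$.
\end{cor}

The second identity in \eqref{sporadic} now gives the congruence in the abstract. The first gives, for all large primes $p\equiv1\pmod4$,
\[
\sum_{k=0}^{(p-1)/2}\frac{(\frac1{12})_k(\frac5{12})_k}{(\frac12)_k\,k!}\left(\frac{1323}{1331}\right)^k\equiv\varepsilon_p\pmod{p^2},
\]
where $\varepsilon_p\in\Z_p$ is the fourth root of unity congruent to $11^{-(p-1)/4}$ modulo $p$. Here the case $p\equiv5\pmod{12}$ comes from Theorem \ref{Thmain}, since then $(a',b',c')=(b,a,c)$.

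In general \eqref{companion} is a different identity from \eqref{eval}. Take $a=b=z=\frac12$, $c=1$ and $p\equiv3\pmod4$. The companion of $\theta F=\Gamma(\frac34)^2/\Gamma(\frac12)^3$ is $2F=\Gamma(\frac14)^2/\Gamma(\frac12)^3$, and \eqref{cong} becomes
\[
\sum_{k=0}^{p-1}\frac{k\binom{2k}k^2}{32^k}\equiv\frac{2\,\Gamma_p(\frac34)^2}{\Gamma_p(\frac12)^3}\pmod{p^2},
\]
a congruence of the kind studied by Z.-H. Sun \cite{Sun}.

Theorem \ref{Thmain} rests on a congruence that holds whether or not the series has a closed form. Let
\[
\omega=\omega_{a,b,c}=x^{b-1}(1-x)^{c-b-1}(1-zx)^{-a}\,dx,\qquad \omega'=\omega_{a',b',c'},
\]
and let $\theta$ act on these forms by differentiation with respect to $z$. They define de Rham classes on a cyclic cover of the line, described in Section 2. Let $\phi$ be the crystalline Frobenius of this curve, and put $B_p(r,s)=\Gamma_p(r)\Gamma_p(s)/\Gamma_p(r+s)$.

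\begin{thm}\label{ThFrob}
Let $a,b,c\in\Q\setminus\Z_{\le0}$, let $z\ne0,1$ be algebraic, and let $Q$ be a polynomial with algebraic coefficients. For every sufficiently large prime $p$ with $a',b'<c'$, there are unique scalars $m_0,m_1$ such that
\[
p\,Q(\theta)\omega=m_0\,\phi(\omega')+m_1\,\phi(\theta\omega')
\]
in cohomology, and
\[
m_0\equiv B_p(b,c-b)\sum_{k=0}^{c^*}Q(k)\frac{(a)_k(b)_k}{(c)_k\,k!}z^k\pmod{p^2}.
\]
\end{thm}

Theorem \ref{ThFrob} is proved in Section 2 by means of Dwork's operator $\psi$ \cite{Dwork}. Section 3 contains the proof of Theorem \ref{Thmain}. There we follow Wolfart \cite{Wolfart} in using W\"ustholz's theorem to pass from a special value to complex multiplication. We also use the relation between gamma products and Hodge cycles on Fermat curves, due to Deligne \cite{Deligne} and, on the $p$-adic side, to Ogus \cite{Ogus2}; see \cite{KO} for a recent account.

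\section{Proof of Theorem \ref{ThFrob}}

Put $e=c-b$. Since $a',b'<c'$, none of $a,b,e,c-a$ is an integer, and $e'=c'-b'$. Hence for large $p$,
\begin{equation}\label{order}
a^*<c^*=b^*+e^*<p .
\end{equation}

Let $X^\circ$ be the \'etale cover
\[
y^N=x^{Nb}(1-x)^{Ne}(1-zx)^{-Na}
\]
of $\mathbb P^1\setminus\{0,1,1/z,\infty\}$, and let $X$ be its smooth compactification, which may be disconnected. For $v$ prime to $N$, let $V_v\subset H^1_{\rm dR}(X^\circ)$ be the space of classes of forms $g(x)y^v\,dx$. The local monodromy of $y^v$ is nontrivial at all four branch points. So $V_v$ has dimension $2$ and lies in $H^1_{\rm dR}(X)$.

The function $w=x^{b'}(1-x)^{e'}(1-zx)^{-a'}$ is $y^u$ times a product of integral powers of $x$, $1-x$ and $1-zx$. We have
\[
\omega=\frac{y\,dx}{x(1-x)}\in V_1,\qquad
\omega'=\frac{w\,dx}{x(1-x)}\in V_u,\qquad
\theta\omega'=\frac{a'zx}{1-zx}\,\omega' .
\]
For any rational function $g$,
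\begin{equation}\label{exact}
d\left(\frac{gw}{1-x}\right)=\left(x\frac{dg}{dx}+\Bigl(b'+\frac{(1-e')x}{1-x}+\frac{a'zx}{1-zx}\Bigr)g\right)\omega' .
\end{equation}
Taking for $g$ the powers of $x$, $1/x$, $1/(1-x)$ and $1/(1-zx)$, we can lower the order of any pole. It follows that $\omega'$ and $\theta\omega'$ span $V_u$, so they form a basis.

Take $p>4N$ so large that $X$ and its boundary points have good reduction over the ring of integers $\cO$ of a finite unramified extension $K/\Q_p$. Assume also that $z$ and $1-z$ are units of $\cO$, and that $Q$ has coefficients in $\cO$. Put $t=z^\sigma$. The crystalline Frobenius $\phi$ is a $\sigma$-linear bijection of $V_u\otimes K$ onto $V_1\otimes K$, which gives the existence and uniqueness of $m_0,m_1$.

We compute $\phi$ in the Monsky--Washnitzer cohomology of $X^\circ$ (see \cite{Berthelot,vdP}), using the lift $x\mapsto x^p$. Thus
\[
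\phi(w)=w^p\left(\frac{1-x^p}{(1-x)^p}\right)^{e'}\left(\frac{1-tx^p}{(1-zx)^p}\right)^{-a'},
\]
where the last two powers are defined by the binomial series. A tilde will indicate that $z$ has been replaced by $t$. For an overconvergent function $g$, let $\psi(g)(x)=\frac1p\sum_{\xi^p=x}g(\xi)$. Then $\psi(\sum g_nx^n)=\sum g_{pn}x^n$ and $\psi(f(x^p)g(x))=f(x)\psi(g)(x)$. The trace map of the Frobenius lift is
\[
\Psi\left(g\,\phi(w)\frac{dx}x\right)=\psi(g)\,\widetilde w\,\frac{dx}x .
\]
It is $K$-linear, passes to cohomology, and sends $\phi(\omega')$ and $\phi(\theta\omega')$ to $p\widetilde{\omega'}$ and $p\widetilde{\theta\omega'}$. Therefore
\begin{equation}\label{m0}
\Psi\bigl(Q(\theta)\omega\bigr)=m_0\,\widetilde{\omega'}+m_1\,\widetilde{\theta\omega'} .
\end{equation}

The same constructions apply, with the factor $1-zx$ omitted, to the forms
\[
\eta_{r,s}=x^{r-1}(1-x)^{s-1}\,dx\qquad\bigl(r,s\in\tfrac1N\Z\setminus\Z,\quad r+s\notin\Z_{\le0}\bigr)
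\]
on the cover $y^N=x^{Nr}(1-x)^{Ns}$ of $\mathbb P^1\setminus\{0,1,\infty\}$. Here the eigenspaces have dimension $1$, and in cohomology
\begin{equation}\label{shift}
x^k\eta_{r,s}=\frac{(r)_k}{(r+s)_k}\,\eta_{r,s}.
\end{equation}
The next formula is known \cite{Boyarsky}. To fix the normalization we include a proof, by Katz's method of expansion coefficients \cite{Katz}.

\begin{lem}\label{Lembeta}
If $r'+s'\le1$ and $p$ is large, then $\Psi(\eta_{r,s})=B_p(r,s)\,\eta_{r',s'}$ in cohomology. Equivalently, $\phi(\eta_{r',s'})=p\,B_p(r,s)^{-1}\eta_{r,s}$.
\end{lem}

\begin{proof}
Write $\Psi(\eta_{r,s})-\kappa\,\eta_{r',s'}=d(x^{r'}(1-x)^{s'}f)$ with $\kappa\in K$ and $f$ overconvergent. Expanding all powers of $1-x$ by the binomial series turns $(1-x)^{s'}f$ into a two-sided Laurent series $\sum f_nx^n$ with bounded coefficients. Put $\epsilon_n(s)=(1-s)_n/n!$. Comparing coefficients gives
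\begin{equation}\label{coeff}
\epsilon_{r^*+pn}(s)-\kappa\,\epsilon_n(s')=(n+r')f_n\qquad(n\ge0).
\end{equation}

Let $d$ be the order of $p$ modulo $N$, and take $n=r'(p^k-1)$ with $d\mid k$. Then $v_p(n+r')=k$, while
\[
v_p(\epsilon_n(s'))=\sum_{j\ge1}\Bigl(\#\{1\le i\le n:\ i\equiv s'\ (\mathrm{mod}\ p^j)\}-\lfloor n/p^j\rfloor\Bigr).
\]
Each summand is $0$ or $1$. It is $0$ for $j>k$, since $0<N(i-s')<p^{k+1}$. It is also $0$ if $j\le k$ and $d\mid j$. Indeed, the residue $r'(p^j-1)$ of $n$ is then smaller than the residue $p^j-s'(p^j-1)$ of $s'$. Hence $v_p(\epsilon_n(s'))\le k-k/d$. By \eqref{coeff}, $\kappa$ is the limit of $\epsilon_m(s)/\epsilon_n(s')$ as $k\to\infty$, where $m=r^*+pn$.

Since $r^*+s^*=(r+s)^*<p$, the factors of $(1-s)_m$ divisible by $p$ have product $p^n(1-s')_n$. Those of $m!$ have product $p^nn!$. As $m\to-r$ in $\Z_p$, we obtain
\[
\kappa=\lim\frac{\Gamma_p(1-s+m)\,\Gamma_p(1)}{\Gamma_p(1-s)\,\Gamma_p(1+m)}
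=-\frac{\Gamma_p(1-r-s)}{\Gamma_p(1-r)\Gamma_p(1-s)} .
\]
The reflection formula $\Gamma_p(r)\Gamma_p(1-r)=-(-1)^{r^*}$ turns this into $B_p(r,s)$.
\end{proof}

For a function $g$, let $\ell(g)$ be the coefficient of $\widetilde{\omega'}$ in the class of $g\,\widetilde{\omega'}$, with respect to the basis $\widetilde{\omega'},\widetilde{\theta\omega'}$. Let $\cL_n$ be the $\cO$-module spanned by the functions $(1-x)^{-m}$ and $(1-tx)^{-m}$ with $0\le m\le n$.

\begin{lem}\label{Lemell}
For $g_0,g_1,g_2\in K$ we have
\begin{equation}\label{ell}
\ell\left(g_0+\frac{g_1x}{1-x}+\frac{g_2x}{1-tx}\right)=g_0-\frac{b'g_1}{1-e'} .
\end{equation}
If $g=\sum_{n\ge2}p^nG_n$ with $G_n\in\cL_n$, then $\ell(g)\equiv0\pmod{p^2}$.
\end{lem}

\begin{proof}
We use \eqref{exact} with $t$ in place of $z$. The choice $g=1$ gives \eqref{ell}. For $m\ge2$, the choices $g=(1-x)^{1-m}$ and $g=(1-tx)^{1-m}$ show that
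\[
(m-e')(m-1+a')\,\cL_m\,\widetilde{\omega'}\subset\cL_{m-1}\,\widetilde{\omega'}
\]
modulo exact forms. Here the partial fraction expansions are integral because $t$ and $1-t$ are units.

The numbers $N(m-e')$ with $2\le m\le n$ are distinct positive integers not exceeding $Nn$, and so are the numbers $N(m-1+a')$. Thus the reduction from $\cL_n$ to $\cL_1$ introduces a denominator of valuation at most
\[
2v_p\bigl((Nn)!\bigr)<\frac{2Nn}{p-1}\le\frac n2 .
\]
The same bound holds for the primitives used. Their sum is therefore overconvergent, and $g$ may be reduced term by term. Finally $v_p(\ell(p^nG_n))>n/2\ge1$, and valuations on $K$ are integers.
\end{proof}

\noindent{\it Proof of Theorem \ref{ThFrob}}. First let $Q=1$. The definitions give $\Psi(\omega)=\psi(GH)\,\widetilde{\omega'}$, where
\[
G=x^{-b^*}(1-x)^{p-1-e^*}\left(\frac{(1-x)^p}{1-x^p}\right)^{e'-1},\qquad
H=(1-zx)^{a^*}\left(\frac{(1-zx)^p}{1-tx^p}\right)^{-a'} .
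\]
So $m_0=\ell(\psi(GH))$ by \eqref{m0}. The binomial series gives $G=\sum_{i\ge0}G_i$ and $H=\sum_{j\ge0}H_j$, with
\[
G_i=\frac{p^i\,x^{-b^*}P_i(x)}{(1-x^p)^i},\qquad H_j=\frac{p^jR_j(x)}{(1-tx^p)^j}.
\]
Here $P_i,R_j\in\cO[x]$, $\deg P_i\le p-1-e^*+pi$ and $\deg R_j\le a^*+pj$. By \eqref{order}, $\psi(x^{-b^*}P_iR_j)$ is a polynomial of degree at most $i+j$. Hence $\psi(G_iH_j)\in p^{i+j}\cL_{i+j}$, and Lemma \ref{Lemell} yields
\begin{equation}\label{three}
m_0\equiv\ell\bigl(\psi(G_0H_0+G_1H_0+G_0H_1)\bigr)\pmod{p^2}.
\end{equation}

In the same way, for $0\le k\le c^*$, the function $\psi(x^kG_i)$ is $p^i$ times a polynomial in $1/(1-x)$ of degree at most $i$ with coefficients in $\cO$. Now $\Psi(x^k\eta_{b,e})=\psi(x^kG)\,\eta_{b',e'}$. The proof of Lemma \ref{Lemell} applies equally to the coefficient of $\eta_{b',e'}$, with all terms involving $1-tx$ deleted, and it gives the same formula \eqref{ell}. So Lemma \ref{Lembeta} and \eqref{shift} imply
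\begin{equation}\label{betak}
\ell\bigl(\psi(x^k(G_0+G_1))\bigr)\equiv B_p(b,e)\frac{(b)_k}{(c)_k}\pmod{p^2}\qquad(0\le k\le c^*).
\end{equation}

Let $T(x)$ be the Taylor expansion of $H_0+H_1$ at $0$, cut off after the term $x^{c^*}$. As a power series, $H=(1-zx)^{-a}(1-tx^p)^{a'}$. Since $c^*<p$, it follows that
\begin{equation}\label{taylor}
T(x)\equiv\sum_{k=0}^{c^*}\frac{(a)_k}{k!}z^kx^k\pmod{p^2}.
\end{equation}
As $H_0$ is a polynomial of degree $a^*<c^*$, we have $T\equiv H_0\pmod p$ and
\[
H_0+H_1=T+\frac{p\,x^{c^*+1}D(x)}{1-tx^p}
\]
for some $D\in\cO[x]$ of degree at most $p-1$. Consequently
\[
G_0H_0+G_1H_0+G_0H_1=(G_0+G_1)T+\frac{p\,x^{c^*+1}G_0D}{1-tx^p}+G_1(H_0-T).
\]

The image of the last term under $\psi$ lies in $p^2\cL_1$. The exponents occurring in $x^{c^*+1}G_0D$ lie between $e^*+1$ and $2p-1$, and the only multiple of $p$ in this range is $p$. So $\psi$ maps the middle term to a multiple of $x/(1-tx)$, which is killed by $\ell$. Combining \eqref{three}, \eqref{betak} and \eqref{taylor}, we get
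\[
m_0\equiv\ell\bigl(\psi((G_0+G_1)T)\bigr)\equiv B_p(b,e)\sum_{k=0}^{c^*}\frac{(a)_k(b)_k}{(c)_k\,k!}z^k\pmod{p^2}.
\]

For general $Q$, it is enough by linearity to take $Q(k)=k(k-1)\cdots(k-j+1)$. Then
\[
Q(\theta)\omega=(a)_j\,z^j\,\omega_{a+j,b+j,c+j}.
\]
This shift does not change $a',b',c'$. For large $p$ we have $(c+j)^*=c^*-j$ and $B_p(b+j,e)=B_p(b,e)(b)_j/(c)_j$. Applying the case $Q=1$ to $(a+j,b+j,c+j)$ and shifting the index of summation by $j$ gives the assertion. \hfill$\Box$

\section{Proof of Theorem \ref{Thmain}}

There are only finitely many classes modulo $N$, so we fix the class of $p$, and with it $u$. Let $E=\Q(\zeta)$ with $\zeta=\exp(2\pi i/N)$, and let $\iota_v$ be the automorphism $\zeta\mapsto\zeta^v$ of $E$. If $E$ acts on a rational Hodge structure $W$, we write $W_v$ for the part of $W\otimes\C$ on which it acts through $\iota_v$, and use the same notation in de Rham cohomology.

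We need two known theorems. The first is due to Deligne \cite[\S2]{Deligne}. Its assertion about Frobenius is due to Ogus \cite[\S4]{Ogus1}, and it also follows from Blasius \cite{Blasius}.

\begin{lem}\label{LemHodge}
Consider tensor products of the spaces $H^1$ of abelian varieties over $\Qb$, their duals and their Tate twists. The de Rham component of a morphism of rational Hodge structures between two such spaces is defined over a number field. It commutes with the crystalline Frobenius at all but finitely many places of that field.
\end{lem}

The second is W\"ustholz's analytic subgroup theorem \cite{Wustholz}, applied to the universal vector extension of an abelian variety; see also \cite{HW}.

\begin{lem}\label{LemW}
Let $A$ be an abelian variety over $\Qb$, let $\gamma\in H_1(A(\C),\Q)$ and let $\xi\in H^1_{\rm dR}(A/\Qb)$. If $\int_\gamma\xi=0$, there is an abelian subvariety $A_0$ such that $\gamma\in H_1(A_0(\C),\Q)$ and $\xi|_{A_0}=0$. In particular, $\gamma$ vanishes on the smallest rational Hodge substructure $W\subset H^1(A(\C),\Q)$ with $\xi\in W\otimes\C$.
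\end{lem}

We shall use the following observation twice. If $\xi$ is an eigenvector for an action of $E$ on a Hodge structure containing $W$, then $W$ is stable under $E$. Indeed, $\xi\in\varepsilon W\otimes\C$ for every $\varepsilon\in E^\times$, and $W$ is minimal.

Recall that $\Omega=B(b,e)\Pi$ with $e=c-b$. Since $b'+e'=c'$, we have
\begin{equation}\label{Omega}
\Omega'=B(b',e')\,\Pi',\qquad p\,\Omega_p=B_p(b,e)\,\Pi_p .
\end{equation}

\begin{lem}\label{LemM}
There are an abelian variety $A$ over $\Qb$, an action of $E$ on the Hodge structure $M=H^1(A(\C),\Q)$ with $\dim_EM=1$, and algebraic de Rham classes $\nu\in M_1$ and $\nu'\in M_u$ with the following properties.

{\rm(i)} For each $\varepsilon\in E^\times$ there is a linear form $\delta:M\to\Q$ with $\delta(\nu)=\varepsilon\,\Omega$ and $\delta(\nu')=\iota_u(\varepsilon)\,\Omega'$.

{\rm(ii)} For all large $p$ in the given class, $\nu=\Omega_p\,\phi(\nu')$.
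\end{lem}

\begin{proof}
For $1\le j\le N-1$ put $s_j=\fr{pj/N}$, so that $s_j'=j/N$. Modulo $\Gamma(1)$ and the formal products $B(j/N,1/N)$, the symbol $\Gamma(j/N)$ equals $\Gamma(1/N)^j$, and $\Gamma(1/N)^N$ is trivial. Since $h_\Omega(u)$ is an integer, there are integers $k_j$ with
\[
\Omega'=\prod_{j=1}^{N-1}B(s_j',s_1')^{k_j}
\]
formally, up to a power of $\Gamma(1)$. The formal quotient $\Omega/\prod_jB(s_j,s_1)^{k_j}$ is then a product of integral powers of $\Gamma(1)$ and of factors $\Gamma(r+1)/\Gamma(r)$. For large $p$, the operation $\Pi\mapsto\Pi_p$ sends these to $1$ and $r$, which are also their complex values. So for some $\rho\in\Q^\times$,
\begin{equation}\label{factor}
\Omega=\rho\prod_jB(s_j,s_1)^{k_j},\qquad
\Omega_p=\rho\prod_j\left(\frac{B_p(s_j,s_1)}p\right)^{k_j}.
\end{equation}

Consider the cover $y^N=x^{Ns_j}(1-x)^{Ns_1}$ of $\mathbb P^1\setminus\{0,1,\infty\}$. Let $M^{(j)}$ be the part of its rational $H^1$ on which $y\mapsto\zeta y$ acts with primitive $N$th roots of unity as eigenvalues. It has dimension $1$ over $E$.

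For $j<N-1$, the space $M^{(j)}$ lies in the $H^1$ of the complete curve. The line $M^{(j)}_v$ has Hodge type $(1,0)$ if $\fr{vs_j}+\fr{vs_1}<1$, and type $(0,1)$ otherwise. For $j=N-1$, the residues at infinity identify $M^{(j)}$ with a sum of copies of $\Q(-1)$. In all cases $M^{(j)}_v$ has type $(h(v),h(-v))$, where $h=h_{B(s_j,s_1)}$.

Taking tensor products and duals over $E$, set
\[
M=\bigotimes_j\bigl(M^{(j)}\bigr)^{\otimes k_j},\qquad
\nu=\rho\bigotimes_j\eta_{s_j,s_1}^{\otimes k_j},\qquad
\nu'=\bigotimes_j\eta_{s_j',s_1'}^{\otimes k_j}.
\]
Property (ii) follows from Lemma \ref{Lembeta} and \eqref{factor}.

The integrals of $\eta_{s_j,s_1}$ and $\eta_{s_j',s_1'}$ over the lift of Pochhammer's loop around $0$ and $1$ are
\[
\varepsilon_jB(s_j,s_1)\quad\text{and}\quad\iota_u(\varepsilon_j)B(s_j',s_1'),
\qquad\text{where }\varepsilon_j=(1-\zeta^{Ns_j})(1-\zeta^{Ns_1}).
\]
Integration over this loop is the composite of an $E$-linear isomorphism $M^{(j)}\to E$ with the trace to $\Q$. Tensoring these isomorphisms and taking the trace gives (i) for $\varepsilon=\prod_j\varepsilon_j^{k_j}$. Composing with the action of $E^\times$ gives (i) for all $\varepsilon$.

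Finally, $M_v$ has type $(h_\Omega(v),h_\Omega(-v))$. By \eqref{adm}, $M$ is a polarizable Hodge structure with types $(1,0)$ and $(0,1)$ only. It is thus isomorphic to $H^1(A(\C),\Q)$ for an abelian variety $A$. This variety has complex multiplication by $E$, so it is defined over $\Qb$. By Lemma \ref{LemHodge}, the isomorphism respects algebraic de Rham classes and commutes with $\phi$ for large $p$.
\end{proof}

Return to the curve $X$ of Section 2. Let $V\subset H^1(X(\C),\Q)$ be the part on which $y\mapsto\zeta y$ acts with primitive $N$th roots of unity as eigenvalues. It has dimension $2$ over $E$, and its eigenspaces are the spaces $V_v$. We view it as a direct summand of $H^1(J(\C),\Q)$, where $J$ is the product of the Jacobians of the components of $X$.

Since $1/z\notin[0,1]$, we can draw Pochhammer's loop in a thin neighbourhood of $[0,1]$ that avoids $1/z$. Let $\gamma$ be its lift to $X$ starting on the principal branch, and put $\kappa=(1-\zeta^{Nb})(1-\zeta^{Ne})\in E^\times$. Euler's integral formula gives, for any polynomial $P$,
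\begin{equation}\label{Euler}
\begin{aligned}
\gamma\bigl(P(\theta)\omega\bigr)&=\kappa\,B(b,e)\,P(\theta)F(a,b;c;z),\\
\gamma\bigl(P(\theta)\omega'\bigr)&=\iota_u(\kappa)\,B(b',e')\,P(\theta)F(a',b';c';z).
\end{aligned}
\end{equation}

\begin{lem}\label{Lemcycle}
The cycle $\gamma$ does not vanish on any nonzero $E$-stable rational Hodge substructure of $V$. Consequently $\gamma(\xi)\ne0$ for every nonzero algebraic class $\xi\in V_u$.
\end{lem}

\begin{proof}
Put $a_0=\fr a$, $b_0=\fr b$ and $e_0=\fr e=\fr c-\fr b$. These numbers lie in $(0,1)$, and $0<b_0+e_0-a_0<1$. Hence the forms
\[
x^{b_0-1}(1-x)^{e_0-1}(1-zx)^{-a_0}\,dx,\qquad
x^{-b_0}(1-x)^{-e_0}(1-zx)^{a_0-1}\,dx
\]
are square integrable, and therefore holomorphic on $X$. They lie in $V_1$ and $V_{-1}$, respectively. Complex conjugation exchanges these two spaces, so $\dim V_1^{1,0}+\dim V_{-1}^{1,0}=2$. The two forms thus span $V_1^{1,0}$ and $V_{-1}^{1,0}$.

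For $0\le x\le1$, the argument of $1-zx$ lies between $0$ and $\arg(1-z)\in(-\pi,\pi)$. So on $(0,1)$ each integrand takes its values in a sector of opening less than $\pi$. The integrals over $(0,1)$ are therefore nonzero, and so are the integrals over $\gamma$.

Now let $W\ne0$ be an $E$-stable rational Hodge substructure of $V$. The spaces $W_1$ and $W_{-1}$ are nonzero and complex conjugate, and each is the sum of its Hodge components. One of them contains a nonzero holomorphic class, hence one of the two forms above. So $\gamma$ does not vanish on $W$.

The second assertion follows from the first, by Lemma \ref{LemW} and the observation after it.
\end{proof}

\noindent{\it Proof of Theorem \ref{Thmain}}. Put $\xi=Q(\theta)\omega\in V_1$, and choose $\delta$ in Lemma \ref{LemM} with $\varepsilon=\kappa$. By \eqref{eval} and \eqref{Euler},
\[
\gamma(\xi)=\kappa\,\Omega=\delta(\nu).
\]
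Let $W$ be the smallest rational Hodge substructure of $V\oplus M$ such that $(\xi,\nu)\in W\otimes\C$. It is stable under $E$, because $(\xi,\nu)$ is an eigenvector. By Lemma \ref{LemW}, applied to $J\times A$, the linear form $(\gamma,-\delta)$ vanishes on $W$.

In particular $\gamma$ vanishes on $W\cap(V\oplus0)$, so this intersection is zero by Lemma \ref{Lemcycle}. The projection $W\to M$ is therefore injective. It is also surjective, since $\nu\ne0$ and $\dim_EM=1$. Thus $W$ is the graph of an $E$-linear morphism of Hodge structures $f:M\to V$, and
\[
f(\nu)=\xi,\qquad\gamma\circ f=\delta .
\]

By Lemma \ref{LemHodge}, $f(\nu')$ is an algebraic class in $V_u$. Write
\[
f(\nu')=\mu\,\omega'+\lambda\,\theta\omega'\qquad(\lambda,\mu\in\Qb).
\]
Its period is $\gamma(f(\nu'))=\delta(\nu')=\iota_u(\kappa)\,\Omega'$. In view of \eqref{Omega} and \eqref{Euler}, this is the identity \eqref{companion}. The pair $(\lambda,\mu)$ is unique, by the second assertion of Lemma \ref{Lemcycle} and the linear independence of $\omega'$ and $\theta\omega'$.

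The morphism $f$ depends only on the class of $p$ modulo $N$. By Lemma \ref{LemHodge} it commutes with $\phi$ for all large $p$. Applying $f$ to the equation in Lemma \ref{LemM}(ii) and using \eqref{Omega}, we obtain
\[
p\,Q(\theta)\omega=p\,\Omega_p\,\phi\bigl(f(\nu')\bigr)
=B_p(b,e)\,\Pi_p\bigl(\mu^\sigma\phi(\omega')+\lambda^\sigma\phi(\theta\omega')\bigr).
\]
So the number $m_0$ of Theorem \ref{ThFrob} equals $B_p(b,e)\,\mu^\sigma\,\Pi_p$. Since $B_p(b,e)$ is a $p$-adic unit, that theorem gives \eqref{cong}. \hfill$\Box$

\begin{rem}\label{remark}
The Hodge structure $M$ can be constructed whenever $\sum_in_ir_i\in\Z$. Admissibility was used only to bring $V\oplus M$ within the scope of Lemma \ref{LemW}. Grothendieck's period conjecture for abelian varieties gives the last assertion of that lemma for all tensor constructions. Under this conjecture the argument above produces an injective morphism $f:M\to V$ without assuming \eqref{adm}, and \eqref{adm} then follows by comparing Hodge types. A general period theorem was announced by OpenAI in December 2026; see \cite{Xiang} for a description of some of its statements. We have not checked it, and none of the results above depends on it.
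\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Berthelot} P. Berthelot, Finitude et puret\'e cohomologique en cohomologie rigide, Invent. Math. 128 (1997), 329--377.

\bibitem{BW} F. Beukers and J. Wolfart, Algebraic values of hypergeometric functions, in: New Advances in Transcendence Theory, Cambridge Univ. Press, 1988, 68--81.

\bibitem{Blasius} D. Blasius, A $p$-adic property of Hodge classes on abelian varieties, in: Motives, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994, 293--308.

\bibitem{Boyarsky} M. Boyarsky, $p$-adic gamma functions and Dwork cohomology, Trans. Amer. Math. Soc. 257 (1980), 359--369.

\bibitem{CDLNS} S. Chisholm, A. Deines, L. Long, G. Nebe and H. Swisher, $p$-adic analogues of Ramanujan type formulas for $1/\pi$, Mathematics 1 (2013), 9--30.

\bibitem{CVH} M. J. Coster and L. Van Hamme, Supercongruences of Atkin and Swinnerton-Dyer type for Legendre polynomials, J. Number Theory 38 (1991), 265--286.

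\bibitem{Deligne} P. Deligne, Hodge cycles on abelian varieties, in: Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem{Dwork} B. Dwork, Lectures on $p$-adic Differential Equations, Springer, 1982.

\bibitem{HW} A. Huber and G. W\"ustholz, Transcendence and Linear Relations of 1-Periods, Cambridge Univ. Press, 2022.

\bibitem{JZ} G. S. Joyce and I. J. Zucker, Special values of the hypergeometric series II, III, Math. Proc. Cambridge Philos. Soc. 131 (2001), 309--319; 133 (2002), 213--222.

\bibitem{KO} B. Kahn and N. Otsubo, Periods and CM motives of abelian type, arXiv:2611.13723.

\bibitem{Katz} N. M. Katz, Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums, in: Automorphic Forms, Representation Theory and Arithmetic, Tata Inst. Fund. Res., 1981, 165--246.

\bibitem{LR} L. Long and R. Ramakrishna, Some supercongruences occurring in truncated hypergeometric series, Adv. Math. 290 (2016), 773--808.

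\bibitem{MP} G.-S. Mao and H. Pan, $p$-adic analogues of hypergeometric identities, arXiv:1703.01215.

\bibitem{Ogus1} A. Ogus, Hodge cycles and crystalline cohomology, in: Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982, 357--414.

\bibitem{Ogus2} A. Ogus, A $p$-adic analogue of the Chowla--Selberg formula, in: $p$-adic Analysis, Lecture Notes in Math. 1454, Springer, 1990, 319--341.

\bibitem{OZ} R. Osburn and W. Zudilin, On the (K.2) supercongruence of Van Hamme, J. Math. Anal. Appl. 433 (2016), 706--711.

\bibitem{PTW} H. Pan, R. Tauraso and C. Wang, A local-global theorem for $p$-adic supercongruences, J. Reine Angew. Math. 790 (2022), 53--83.

\bibitem{vdP} M. van der Put, The cohomology of Monsky and Washnitzer, M\'em. Soc. Math. France 23 (1986), 33--59.

\bibitem{Sun} Z.-H. Sun, Congruences concerning Legendre polynomials, Proc. Amer. Math. Soc. 139 (2011), 1915--1929.

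\bibitem{VH} L. Van Hamme, Some conjectures concerning partial sums of generalized hypergeometric series, in: $p$-adic Functional Analysis, Lecture Notes in Pure and Appl. Math. 192, Dekker, 1997, 223--236.

\bibitem{Wolfart} J. Wolfart, Werte hypergeometrischer Funktionen, Invent. Math. 92 (1988), 187--216.

\bibitem{Wustholz} G. W\"ustholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, Ann. of Math. 129 (1989), 501--517.

\bibitem{Xiang} Li Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.

\end{thebibliography}

\end{document}
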